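\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\ShST}{\mathrm{ShST}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\rect}{\mathrm{rect}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\defn}[1]{\textbf{#1}}

\title{Shifted tableau crystals from ordinary brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gillespie, Levinson and Purbhoo that their operators $E_i,F_i,E_i',F_i'$ on shifted skew tableaux are coplactic, that the highest-weight elements are the shifted Littlewood--Richardson tableaux, and that every connected component contains exactly one of these. The proof rests on a change of variables: move each letter $1$ or $2'$ of a word to the position of the next such letter. The lattice walk then counts unmatched brackets, and the five types of critical substring merge into the ordinary type A bracketing rule. The lattice walk criterion for ballotness and the doubled Kashiwara crystal structure follow as corollaries.
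\end{abstract}

\section{Introduction}

The crystal operators of type A come from a rule on strings of $1$s and $2$s. Read each $2$ as an opening bracket and each $1$ as a closing bracket, and match brackets in the usual way. The unmatched letters form a string $1^a2^b$. The lowering operator changes the rightmost unmatched $1$ to a $2$, and the raising operator changes the leftmost unmatched $2$ to a $1$:
\[
1\,\underline{21}\,1\,\underline{2211}\,2\quad\longleftrightarrow\quad 1\,\underline{21}\,2\,\underline{2211}\,2 .
\]
Neither operator disturbs the matched pairs, so the two are partial inverses. Applied to reading words of Young tableaux, they are \defn{coplactic}: they commute with jeu de taquin. See \cite{BS} for the general theory.

\subsection{Shifted tableaux; results of this paper}

Gillespie, Levinson and Purbhoo \cite{GLP18,GLP20} found explicit coplactic operators $E_i,F_i,E_i',F_i'$ for shifted tableaux. Haiman's theory of dual equivalence \cite{Hai92} shows abstractly that coplactic operators exist, so the difficulty lies in the explicit rule. This rule draws a lattice walk from the reading word, finds the last of five kinds of `critical substring' near the axes, and rewrites it.

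We reprove their main theorem \cite[Theorems 3.10 and 3.11]{GLP18}, for the operators as they defined them and for all skew shapes and alphabets. It is Theorem \ref{thm:main} below. It says that the operators preserve semistandardness, form pairs of partial inverses and are coplactic; that the highest-weight elements are the Littlewood--Richardson tableaux; and that each component has a unique highest-weight element.

The original proof, the only one we know of, has several separate stages. It checks that the endpoint of the walk is invariant under shifted Knuth moves. It follows the critical substrings and the tail of the walk through an application of $E_i$ or $F_i$, to see that these are inverse. It shows that they preserve semistandardness, and finally that they preserve dual equivalence classes.

Our proof replaces these stages with one construction. We shift the letters $1$ and $2'$ of a word forward among their own positions, and then write primed letters on the left and unprimed letters on the right. This produces an ordinary string $\beta$ of $1$s and $2$s, with two properties.
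\begin{itemize}
\item The bracketing of $\beta$ governs the lattice walk, the rectification and the recording tableau of the word (Lemma \ref{lem:walk} and Proposition \ref{prop:insertion}). To see this, we insert one letter into a two-row tableau.
\item The critical substring rule is the type A rule on $\beta$ (Proposition \ref{prop:F=f}).
\end{itemize}
The properties of $E_i$ and $F_i$ then come from the fact that the type A rule preserves matched pairs. We use no Knuth moves, never compare the walks of $w$ and $F_i(w)$, and never examine how a critical substring sits in a skew shape.

\subsection{Earlier work and scope}

Writing letters on the left or right according to a marking goes back to Haiman's left-right insertion \cite{Hai89}. Hawkes, Paramonov and Schilling \cite{HPS} bracket a reading word of this kind to define a different crystal on shifted tableaux. Our shift is in the spirit of Haiman's conversion \cite{Hai89}, which changes the relative order of marked and unmarked letters. What appears to be new is that the two devices together give the walk and the operators of \cite{GLP18}. The plan of deducing coplacticity from dual equivalence is that of \cite{GLP18,GLP20}. So are Lemma \ref{lem:std} and the treatment of the primed operators, and the last step, from coplacticity to highest weights, is a standard argument. We include proofs of all of these. The only results we quote are the classical ones in Section \ref{sec:background}.

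\begin{remark}
We also recover the ballotness criterion and the doubled crystal structure \cite[Theorems 3.2 and 4.2]{GLP18}. The characterization by local axioms, announced in \cite{GLP18} and proved in \cite{GL}, is a separate theorem and is not treated here.
\end{remark}

\section{Background: words, shifted tableaux and insertion}\label{sec:background}

We use the alphabet $1'<1<2'<2<\cdots$. The letters $i'$ and $i$ have \defn{value} $i$. A \defn{word} is a string considered up to priming or unpriming the first letter of each value, and the strings in the class are its \defn{representatives}. The \defn{weight} $\wt(w)$ lists the number of letters of each value. The \defn{standardization} $\std(w)$ numbers the letters $1,2,3,\dots$ in increasing order, taking equal unprimed letters from left to right and equal primed letters from right to left. It does not depend on the representative.

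\begin{lemma}\label{lem:std}
A word is determined by its weight and its standardization.
\end{lemma}

\begin{proof}
These data determine the value of each letter. A letter that is not the first of its value is primed exactly when its number is smaller than that of the first letter of its value.
\end{proof}

The \defn{reading word} of a filling of a shifted skew shape $\lambda/\mu$ lists the rows from bottom to top, each from left to right. We give fillings the equivalence relation, weight and standardization of their reading words. A filling is a (semistandard) \defn{tableau} if its standardization is a standard tableau. Equivalently, rows and columns weakly increase, no primed letter repeats in a row, and no unprimed letter repeats in a column. Let $\ShST(\lambda/\mu,n)$ be the set of tableaux of shape $\lambda/\mu$ with values at most $n$. Every word is the reading word of a tableau with at most one box in each row and column.

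We need three groups of classical facts.

\medskip\noindent\textbf{Jeu de taquin} \cite{Sagan,Worley}. Shifted slides are reversible, preserve weight and commute with standardization. All sequences of slides that take a tableau $T$ to a straight shape give the same tableau $\rect(T)$. It depends only on the reading word $w$, and we also write it $\rect(w)$. Let $Y_\nu$ be the tableau of straight shape $\nu$ whose $r$-th row is filled with $r$. We call $T$ \defn{Littlewood--Richardson}, and $w$ \defn{ballot}, if $\rect(T)$ is some $Y_\nu$. A shape-preserving partial operator is \defn{coplactic} if slides preserve its domain and commute with it.

\medskip\noindent\textbf{Shifted insertion} \cite{Sagan,Worley}. Insert the entries of a permutation $\sigma$ in turn into the first row of an initially empty shifted tableau. An inserted entry displaces the leftmost larger entry of the row, or is appended if there is none, and a displaced entry is inserted into the next row. Once a diagonal entry is displaced, it is instead inserted into the next column, and the process continues by columns. The result is $\PP(\sigma)$. The \defn{recording tableau} $\QQ(\sigma)$ has $k$ in the $k$-th box created, primed if a diagonal entry was displaced at that step. The map $\sigma\mapsto(\PP(\sigma),\QQ(\sigma))$ is injective, and $\PP(\sigma)=\rect(\sigma)$. For a word $w$, put $\QQ(w)=\QQ(\std(w))$. By Lemma \ref{lem:std},
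\begin{equation}\label{eq:injective}
\text{a word $w$ is determined by $\rect(w)$ and $\QQ(w)$.}
\end{equation}

\medskip\noindent\textbf{Dual equivalence} \cite[Corollary 2.5, Lemma 2.11, Theorem 2.12]{Hai92}. Two tableaux are \defn{dual equivalent} if they have the same shape and continue to do so under every sequence of slides. This depends only on their standardizations.
\begin{itemize}
\item[(H1)] Tableaux of the same straight shape are dual equivalent.
\item[(H2)] The reading words of dual equivalent tableaux have the same recording tableau.
\end{itemize}

\section{The operators $E',F'$ and $E,F$}\label{sec:operators}

In this section all letters have value $1$ or $2$, and $\alpha=(1,-1)$. We write $\varnothing$ for the result of an undefined operation. Operators act on a tableau by acting on its reading word and keeping its shape.

\subsection{Lattice walks and critical strings}

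We recall the definitions from \cite{GLP18}. Call $1$ and $2'$ the \defn{middle} letters. The \defn{lattice walk} of a string starts at $(0,0)$ and takes one step for each letter. On the axes, letters of value $1$ step east and letters of value $2$ step north. Off the axes, $1',2,1,2'$ step east, north, south and west respectively. In other words,
\begin{equation}\label{eq:step}
\text{the step of $z$ is }
\begin{cases}
\wt(z)-(1,1)&\text{if $z$ is a middle letter read off the axes,}\\
\wt(z)&\text{otherwise.}
\end{cases}
\end{equation}
The first letter of each value is read on an axis, so the walk depends only on the word. Let $(x_k,y_k)$ be its position after $k$ steps.

A consecutive substring of a string is \defn{critical} if it appears in the following table. Here $(x,y)$ is the position of the walk just before the substring, and $z^*$ means zero or more copies of $z$.
\begin{center}
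\begin{tabular}{|c|c|c|c|}\hline
Type&Substring&Location&Replacement\\\hline
1F&$1(1')^*2'$&$y=0$, or $y=1$ and $x\ge1$&$2'(1')^*2$\\
2F&$1(2)^*1'$&$x=0$, or $x=1$ and $y\ge1$&$2'(2)^*1$\\
3F&$1$&$y=0$&$2$\\
4F&$1'$&$x=0$&$2'$\\
5F&$1$ or $2'$&$x=1$ and $y\ge1$&none\\\hline
\end{tabular}
\end{center}

\begin{definition}[Unprimed operators]\label{def:F}
Among the critical substrings of all representatives of a word $w$, choose one that starts as late as possible and, subject to this, is as long as possible. Call it \defn{final}. The word $F(w)$ is obtained by replacing it, in its representative, according to the table. If it has type 5F, or there is no critical substring, then $F(w)=\varnothing$. Let $\eta$ be the substitution $1\leftrightarrow2'$, $1'\leftrightarrow2$, which reflects the walk in the line $x=y$. Put $E=\eta F\eta$.
\end{definition}

Our arguments apply to any choice of final substring, and will show that the choice does not matter.

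\begin{definition}[Primed operators]\label{def:primed}
The words $F'(w)$ and $E'(w)$ have standardization $\std(w)$ and weights $\wt(w)-\alpha$ and $\wt(w)+\alpha$ respectively. Each is $\varnothing$ if there is no such word.
\end{definition}

\subsection{Delayed strings and brackets}

Call a string $v=v_1\cdots v_N$ \defn{admissible} if $v_1$ is a middle letter. Every nonempty word has an admissible representative.

\begin{definition}
Let $v$ be admissible. Let $c_k$ be the last middle letter among $v_1,\dots,v_k$, and put $c=c_N$. The \defn{delayed string} $d_2\cdots d_N$ is given by
\[
d_k=\begin{cases}c_{k-1}&\text{if $v_k$ is a middle letter,}\\ v_k&\text{otherwise.}\end{cases}
\]
Let $\beta_1$ be the empty string. Form $\beta_k$ by writing the value of $d_k$ at the left end of $\beta_{k-1}$ if $d_k$ is primed, and at the right end if it is unprimed. Put $\beta=\beta_N$.
\end{definition}

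Thus each middle letter moves to the position of the next one, and the last is set aside as $c$. Moving them back shows that $v\mapsto(d_2\cdots d_N,c)$ is a bijection from admissible strings of length $N$ to $\{1',1,2',2\}^{N-1}\times\{1,2'\}$.

Bracket $\beta_k$ as in the introduction. Say it has $q_k$ matched pairs, $a_k$ unmatched $1$s and $b_k$ unmatched $2$s, and omit the subscript when $k=N$. There are six ways to pass from $\beta_{k-1}$ to $\beta_k$:
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
\text{Case}&d_k&\text{Condition}&\text{Change in }(q,a,b)\\\hline
1&2&&(0,0,1)\\
2&1'&&(0,1,0)\\
3&1&b_{k-1}=0&(0,1,0)\\
4&1&b_{k-1}>0&(1,0,-1)\\
5&2'&a_{k-1}>0&(1,-1,0)\\
6&2'&a_{k-1}=0&(0,0,1)
\end{array}
\end{equation}

\begin{definition}[Bracket operators]
Suppose the rightmost unmatched $1$ of $\beta$ comes from $d_k$. Change the value of $d_k$ to $2$, keeping its prime if it has one, and leave $c$ and the other $d_j$ alone. Let $f(v)$ be the corresponding admissible string. If $a=0$, put $f(v)=\varnothing$. Define $e(v)$ likewise, by changing the leftmost unmatched $2$ to a $1$.
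\end{definition}

\begin{example}
Take $v=1221'1'111'1'2'$, an example from \cite{GLP18}. Then $d_2\cdots d_{10}=221'1'111'1'1$ and $c=2'$. With subscripts showing where each letter comes from,
\[
\beta=1_9\,1_8\,1_5\,1_4\,\underline{2_2\,2_3\,1_6\,1_7}\,1_{10},\qquad (q,a,b)=(2,5,0).
\]
So $f$ changes $d_{10}$ to $2$. Moving the middle letters back gives $f(v)=1221'1'12'1'1'2$. The net effect is the type 1F replacement $11'1'2'\to2'1'1'2$.
\end{example}

\begin{lemma}\label{lem:walk}
For admissible $v$ and $1\le k\le N$,
\[
(x_k,y_k)=(a_k,b_k)+\wt(c_k)=\wt(v_1\cdots v_k)-(q_k,q_k).
\]
In particular, $q$ is the number of south and west steps of the walk.
\end{lemma}

\begin{proof}
The second equality holds because $d_2\cdots d_kc_k$ is a rearrangement of $v_1\cdots v_k$. The first is clear for $k=1$. By \eqref{eq:table}, step $k\geq 2$ creates a pair exactly when $v_k$ is a middle letter and either $c_{k-1}=1$, $b_{k-1}>0$, or $c_{k-1}=2'$, $a_{k-1}>0$. By induction, this says that $v_k$ is a middle letter read off the axes. Now apply \eqref{eq:step}.
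\end{proof}

For $q,a,b\ge0$ and $c\in\{1,2'\}$, let $R(q;a,c,b)$ be the straight tableau with
\[
\text{first row }\ 1^{q+a}\,c\,2^b\qquad\text{and second row }\ 2^q .
\]
If $q>0$, the first letter of each value in its reading word is unprimed, so the tableau determines all four parameters. A one-row tableau is determined by its weight.

\begin{proposition}\label{prop:insertion}
If $v$ is admissible, then $\rect(v)=R(q;a,c,b)$. In $\QQ(v)$, an entry $k\ge2$ lies in the second row if $q_k>q_{k-1}$, and in the first row otherwise. It is primed exactly when $d_k$ is primed and its box is off the diagonal.
\end{proposition}

\begin{proof}
The tableau $R(q;a,c,b)$ has the same weight as $v$, so by Lemma \ref{lem:std} we may work with standardizations. For either value of $c$, the standardization of $R(q;a,c,b)$ has first row $AC$ and second row $B$, where $A<B<C$ are increasing blocks of sizes
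\[
|A|=q+a+1,\qquad|B|=q,\qquad|C|=b .
\]
Let $m=\max A$. It is the largest entry of value $1$ if $c=1$, and the smallest entry of value $2$ if $c=2'$.

The proposition is clear for $N=1$. Assume it for $v$, append a letter $z$, and let $d$ be the new delayed letter. In standardization order, $z$ is largest if $z=2$ and smallest if $z=1'$. If $z$ is a middle letter, it lies above the old letters of value $1$ and below those of value $2$. In that case $d=c$, so $z$ lies immediately above $m$ if $d=1$, and immediately below $m$ if $d=2'$. We insert $z$ in each case of \eqref{eq:table}.
\begin{enumerate}
\item ($d=2$.) It is appended to the first row and joins $C$.
\item ($d=1'$.) It displaces the diagonal entry of the first row and joins $A$. Column insertions push the old first row one step right.
\item ($d=1$, $b=0$.) It is appended to the first row and joins $A$.
\item ($d=1$, $b>0$.) It joins $A$ and displaces $\min C$, which is appended to the second row and joins $B$.
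\item ($d=2'$, $a>0$.) It replaces $m$ in $A$, and $m$ goes to the start of the second row and joins $B$. If $q>0$, this displaces a diagonal entry, and column insertions push the old second row one step right. That row stays underneath $A$, since $|A|\ge q+2$.
\item ($d=2'$, $a=0$.) It replaces $m$ in $A$. If $q=0$, then $m$ was on the diagonal. If $q>0$, then $m$ displaces the diagonal entry of the second row and pushes that row along. Either way, the largest element of $\{m\}\cup B$ is inserted into column $q+2$, just beyond $A$. It enters the first row, pushes $C$ one step right, and joins $C$.
\end{enumerate}
In each case the result has the same block form, with $(q,a,b)$ changed as in \eqref{eq:table}. The new box is in the second row exactly in cases 4 and 5. A diagonal entry is displaced exactly in cases 2, 5 and 6, except in case 5 with $q=0$, where the new box is on the diagonal.
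\end{proof}

In particular, every nonempty straight tableau has the form $R(q;a,c,b)$, since it is its own rectification.

\begin{corollary}\label{cor:f}
The string $f(v)$ is defined if and only if $a>0$, and then
\[
\rect(f(v))=R(q;a-1,c,b+1),\qquad\QQ(f(v))=\QQ(v).
\]
Likewise $e(v)$ is defined if and only if $b>0$, and then $\rect(e(v))=R(q;a+1,c,b-1)$ and $\QQ(e(v))=\QQ(v)$.
\end{corollary}

\begin{proof}
The operators preserve $c$, the primes on the $d_k$, and the matched pairs of $\beta$. Each $\beta_k$ is a consecutive substring of $\beta$, and its pairs are the pairs of $\beta$ that it contains. So every $q_k$ is preserved. Apply Proposition \ref{prop:insertion}.
\end{proof}

\subsection{Critical strings as unmatched brackets}

Fix an admissible string $v$. Call $k\ge2$ \defn{active} if $d_k$ gives the rightmost unmatched $1$ of $\beta_k$. This means that either $d_k=1$ and $b_{k-1}=0$, or $d_k=1'$ and $a_{k-1}=0$.

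\begin{lemma}\label{lem:critical}
Let $k\ge2$.
\begin{itemize}
\item[(a)] The index $k$ is active if and only if a critical substring of $v$ of type 1F--4F ends at $k$. Replacing that substring changes the value of $d_k$ to $2$, and preserves its prime, the other $d_j$, and $c$.
\item[(b)] If $v_k$ is critical of type 5F, then $a_k=0$. If $a_{k-1}>0$ and $a_k=0$, then $v_k$ is critical of type 5F.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $v_j=c_{k-1}$ be the last middle letter before position $k$. Each letter between $v_j$ and $v_k$ is a $1'$, stepping east, or a $2$, stepping north. The location conditions for types 1F and 2F say exactly that, \emph{after} the initial $1$, the walk has $y=0$ and $x=1$ respectively. By Lemma \ref{lem:walk}, $k$ is active in exactly the following situations.
\begin{itemize}
\item $v_k=1$ and $y_{k-1}=0$, which forces $v_j=1$. This is type 3F.
\item $v_k=2'$ and $y_{k-1}=0$. The second condition says that $v_j=1$, $y_j=0$, and only $(1')$s lie in between. This is type 1F.
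\item $v_k=1'$ and $x_{k-1}=0$, which forces $v_j=2'$. This is type 4F.
\item $v_k=1'$, $v_j=1$ and $x_{k-1}=1$. Since $x_j\ge1$, the last condition says that $x_j=1$ and only $2$s lie in between. This is type 2F.
\end{itemize}
The replacements alter only the pair $(v_j,v_k)$. With $z$ a middle letter, they are
\[
(1,z)\mapsto(z,2)\quad\text{in types 3F and 1F},\qquad
(z,1')\mapsto(2',z)\quad\text{in types 4F and 2F}.
\]
The first changes $d_k$ from $1$ to $2$, and the second changes it from $1'$ to $2'$. In both, $v_j$ remains a middle letter and $c_k$ remains $z$, so $c$ and the other delayed letters are unchanged.

(b) After a letter of type 5F, either $c_k=1$ and $x_k=1$, or $c_k=2'$ and $x_k=0$. So $a_k=0$. If $a_{k-1}>0=a_k$, we are in case 5 of \eqref{eq:table} with $a_{k-1}=1$. Then $v_k$ is a middle letter read at $(1,b_{k-1}+1)$.
\end{proof}

\begin{proposition}\label{prop:F=f}
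Let $w$ be a word of length at least $2$ that has a letter of value $1$. Then $w$ has an admissible representative $v$ such that either $f(v)$ represents $F(w)$, or else $F(w)=f(v)=\varnothing$ and $q>0$. The same holds for $E$ and $e$, with value $2$ in place of value $1$.
\end{proposition}

\begin{proof}
The first letter of value $1$, when primed, is critical of type 4F. So there is a final critical substring $u$, in some representative $v$.

We first arrange that $v$ is admissible. The substring $u$ is not the single letter $v_1$. Otherwise $v_1$ would have value $1$, so some representative would begin with $11$, $11'$ or $12'$, and would have a later or longer critical substring. Hence $u$ ends at some $k\ge2$. If $u$ contains $v_1$, then $v_1=1$. If not, we may make $v_1$ a middle letter without affecting $u$ or the word $F(w)$.

Next, no critical substring of $v$ ends after $k$. By finality it would have to start before $u$, so $u$ would begin at one of its non-initial letters. But such a letter is a $2$, a $1'$ read at $x\ge1$, or a $2'$ read at $y=0$, and none of these begins a critical substring.

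By Lemma \ref{lem:critical}, no step $l>k$ is active, and none has $a_{l-1}>0=a_l$. An inactive step can change the unmatched $1$s only by adding one to the left of an existing one, or by matching the leftmost one. So if $\beta_k$ has no unmatched $1$, neither does $\beta$. Otherwise $\beta_k$ and $\beta$ have the same rightmost unmatched $1$.

If $u$ has type 1F--4F, then $k$ is active. Hence $f$ changes $d_k$, and $f(v)$ represents $F(w)$ by Lemma \ref{lem:critical}(a). If $u$ has type 5F, then $a_k=0$, so $f(v)=\varnothing=F(w)$. In this case $u$ steps south or west, so $q>0$.

Finally, $\eta$ preserves the set of middle letters and commutes with the delay. It reverses $\beta$ and exchanges its $1$s and $2$s. So it preserves $q$, and $\eta f\eta=e$. This gives the statement for $E$.
\end{proof}

\subsection{Coplacticity}

Define shape-preserving partial operators $\overline F$ and $\overline E$ on straight tableaux as follows. For $q>0$, put
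\begin{equation}\label{eq:straight}
\overline F\,R(q;a,c,b)=R(q;a-1,c,b+1),\qquad\overline E\,R(q;a,c,b)=R(q;a+1,c,b-1).
\end{equation}
On tableaux with at most one row, they subtract and add $\alpha$ to the weight. The result is $\varnothing$ if a parameter or an entry of the weight would be negative. Clearly $\overline F$ and $\overline E$ are partial inverses.

\begin{proposition}\label{prop:words}
Let $G$ be $E$ or $F$, and let $w$ be a word. Then $G(w)$ is defined if and only if $\overline G(\rect(w))$ is, and in that case
\[
\rect(G(w))=\overline G(\rect(w)),\qquad\QQ(G(w))=\QQ(w).
\]
\end{proposition}

\begin{proof}
Take $G=F$; the argument for $E$ is the same. If $w$ has no letter of value $1$, both operations are undefined. If $w=1$, then $F(w)=2$. Otherwise take $v$ from Proposition \ref{prop:F=f}. If $q>0$, the claim is Corollary \ref{cor:f}. If $q=0$, then $f(v)$ is defined. By the same corollary it has recording tableau $\QQ(w)$ and rectifies to the one-row tableau of weight $\wt(w)-\alpha$.
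\end{proof}

By \eqref{eq:injective}, these equations determine $G(w)$. So the choice in Definition \ref{def:F} is immaterial.

\begin{theorem}[Properties of $E,F$ and $E',F'$]\label{thm:two}
The four operators send tableaux to tableaux and are coplactic. The pairs $E,F$ and $E',F'$ are partial inverses. On a two-row tableau $R(q;a,c,b)$, the operators $E,F$ act by \eqref{eq:straight}, while $F'$ changes $c=1$ to $c=2'$ and $E'$ does the reverse, each being undefined for the other value of $c$. On one-row straight tableaux, $F'=F=\overline F$ and $E'=E=\overline E$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:words} and \eqref{eq:injective}, $E$ and $F$ are partial inverses, because $\overline E$ and $\overline F$ are. Let $G$ be $E$ or $F$, and let $T$ be a tableau with reading word $w$. Whether $G(w)$ is defined depends only on $R=\rect(T)$, so it is unaffected by slides. Suppose it is defined.

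By (H1), $\overline G(R)$ is dual equivalent to $R$. Take a sequence of slides from $R$ to $T$ and apply it to $\overline G(R)$. We obtain a tableau $U$ such that
\begin{equation}\label{eq:U}
U\text{ is dual equivalent to }T\qquad\text{and}\qquad\rect(U)=\overline G(\rect(T)).
\end{equation}
For any $U$ satisfying \eqref{eq:U}, the reading word of $U$ has the same rectification and recording tableau as $G(w)$, by (H2) and Proposition \ref{prop:words}. So it equals $G(w)$. Thus $G(T)$ is a tableau, and \eqref{eq:U} characterizes it. Condition \eqref{eq:U} is preserved when the same slide is applied to $T$ and $U$, so $G$ is coplactic. On straight tableaux it gives $G=\overline G$.

The primed operators preserve standardization, and hence send tableaux to tableaux. Each of the equations $U=F'(T)$ and $T=E'(U)$ says that $\std(U)=\std(T)$ and $\wt(U)=\wt(T)-\alpha$. Slides and their inverses preserve this relation, so $E',F'$ are coplactic partial inverses. For $q>0$, the standardization of $R(q;a,c,b)$ determines $(q,a,b)$ and is independent of $c$. All tableaux of a given one-row shape have the same standardization. This gives the stated action on straight tableaux.
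\end{proof}

\begin{corollary}\label{cor:top}
A tableau $T$ has $E(T)=E'(T)=\varnothing$ if and only if the walk of its reading word ends on the $x$-axis.
\end{corollary}

\begin{proof}
Assume $T$ is nonempty, and take an admissible representative of its reading word, so that $\rect(T)=R(q;a,c,b)$. By Theorem \ref{thm:two}, both operators are undefined exactly when $b=0$ and $c=1$. (For $q=0$, this says that no letter has value $2$.) By Lemma \ref{lem:walk}, this is the condition $y_N=0$.
\end{proof}

\section{Shifted tableau crystals}\label{sec:crystals}

We return to the full alphabet. The \defn{$i$-subword} of a word consists of its letters of values $i$ and $i+1$, renamed $1$ and $2$. Its walk is the \defn{$i$-th walk} of the word. The operators $E_i,F_i,E_i',F_i'$ apply $E,F,E',F'$ to the $i$-subword and fix all other letters. A tableau has \defn{highest weight} if every $E_i$ and $E_i'$ sends it to $\varnothing$.

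\begin{theorem}[Gillespie--Levinson--Purbhoo]\label{thm:main}
Let $\B=\ShST(\lambda/\mu,n)$. For $1\le i<n$, the operators $F_i,F_i'$ are coplactic partial operators on $\B$, with coplactic partial inverses $E_i,E_i'$. Moreover:
\begin{itemize}
\item[(i)] A tableau in $\B$ has highest weight if and only if it is Littlewood--Richardson.
\item[(ii)] Every connected component of the graph that the operators define on $\B$ contains exactly one highest-weight element. If that element has weight $\nu$, rectification is an isomorphism from the component to $\ShST(\nu,n)$.
\end{itemize}
\end{theorem}

\begin{proof}
Split $T\in\B$ into three skew tableaux, with values less than $i$, in $\{i,i+1\}$, and greater than $i+1$. By Theorem \ref{thm:two}, an operator $G$ of index $i$ replaces the second part by a tableau of the same shape, still with values in $\{i,i+1\}$. So $G(T)\in\B$ when it is defined, and the operators are partial inverses as claimed.

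An inner slide moves the empty box through the three parts in order and performs a slide on each, as one sees from the standardization. An outer slide does the same in the opposite order. By Theorem \ref{thm:two}, the slide of the second part preserves the domain of $G$ and commutes with $G$. In particular, the empty box leaves that part at the same place in $T$ and in $G(T)$. Hence $G$ is coplactic.

(i) By coplacticity we may assume that $T$ has straight shape $\nu$. By Corollary \ref{cor:top}, we must show that all its walks end on the $x$-axis if and only if $T=Y_\nu$.

The $i$-subword of $Y_\nu$ is empty or is $2^s1^t$ with $t>s$, so its walk ends on the $x$-axis. Conversely, suppose all the walks of $T$ do. Suppose some row $r$ contains a value greater than $r$. Take $r$ minimal, and let $i+1>r$ be the value of the last entry of that row. The rows above contain only values less than $i$, so this entry is the last letter of the $i$-subword. But a letter of value $2$ always leaves the walk at $y>0$, a contradiction. So the values in row $r$ are at most $r$. They are also at least $r$, since values strictly increase along the diagonal of a shifted tableau. Only the first entry of each row can then be primed, so $T=Y_\nu$.

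(ii) Raising operators decrease the sum of the values, so every component has a highest-weight element. By (i), each nonempty $\ShST(\nu,n)$ has only one, namely $Y_\nu$, and is therefore connected.

Let $\mathcal C$ be a component of $\B$. Choose a sequence of slides that rectifies one of its elements, say to shape $\nu$. Since the operators preserve shape and are coplactic, this sequence takes every element of $\mathcal C$ through the same shapes. It gives a map $\mathcal C\to\ShST(\nu,n)$ that commutes with the operators and respects their domains. The map is injective because the slides can be reversed, and surjective because $\ShST(\nu,n)$ is connected. So $\mathcal C$ has exactly one highest-weight element, and its weight is $\nu$.
\end{proof}

\subsection{Ballotness and the doubled crystal structure}

\begin{corollary}
A word with values at most $n$ is ballot if and only if its $i$-th walk ends on the $x$-axis for every $1\le i<n$.
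\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main}(i) and Corollary \ref{cor:top} to a tableau with this reading word.
\end{proof}

For $T\in\B$, let $(\varphi_i(T),\varepsilon_i(T))$ be the endpoint of its $i$-th walk. Let $\alpha_i$ be the vector with $1$ and $-1$ in positions $i$ and $i+1$, and zeros elsewhere.

\begin{corollary}
We have $\varphi_i-\varepsilon_i=\langle\wt,\alpha_i\rangle$. Each of $E_i$ and $E_i'$, when defined, adds $\alpha_i$ to the weight and $(1,-1)$ to $(\varphi_i,\varepsilon_i)$. Thus the primed and the unprimed operators each make $\B$ a type A Kashiwara crystal, with the same $\varepsilon_i$, $\varphi_i$ and $\wt$. For fixed $i$, any two of $E_i,F_i,E_i',F_i'$ commute wherever both composites are defined.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:walk} and Proposition \ref{prop:insertion}, $(\varphi_i,\varepsilon_i)=(\wt_i-q,\wt_{i+1}-q)$, where $q$ is the length of the second row of the rectified $i$-subword. The operators of index $i$ preserve $q$, which gives the first claims. By Theorem \ref{thm:two}, commutation can be checked on straight tableaux with values $1$ and $2$. With two rows, the unprimed operators shift $(a,b)$ and the primed operators change only $c$. With one row, the two kinds coincide.
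\end{proof}

\end{document}
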